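\documentclass[11pt]{article}
\usepackage[a4paper]{geometry}
\usepackage[T1]{fontenc}
\usepackage{enumitem,mathtools,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}{Claim}

\newcommand{\CC}{\mathcal C}
\newcommand{\DD}{\mathcal D}
\newcommand{\Ff}{\mathcal F}
\newcommand{\PP}{\mathcal P}
\newcommand{\Oh}{\mathcal O}
\newcommand{\N}{\mathbb N}
\newcommand{\eps}{\varepsilon}
\newcommand{\wcol}{\mathrm{wcol}}
\newcommand{\wreach}{\mathrm{WReach}}
\renewcommand{\phi}{\varphi}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{A Short Construction of Bushes and Quasi-bushes\\ for Transductions of Sparse Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
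Dreier, Gajarsk\'y, Kiefer, Pilipczuk, and Toru\'nczyk (LICS '22) proved that first-order transductions of sparse graphs are described by bounded-depth trees with a sparse set of additional links: quasi-bushes in the nowhere dense case, and bushes in the bounded expansion case. We give a short proof of both theorems, and of the resulting low-shrubdepth covers of size $\Oh(n^\eps)$, by a single construction. Each node of the tree receives a cluster of bounded diameter in the sparse graph, and links join only nodes whose clusters intersect. The logical part of the construction is one application of Gaifman's theorem. The proof also shows that bushes, and not only quasi-bushes, are available in the nowhere dense case.
\end{abstract}

\section{Introduction}\label{sec:intro}

This paper concerns the structure of graphs that can be defined in sparse graphs by a first-order formula. We revisit the decomposition theorems of Dreier, Gajarsk\'y, Kiefer, Pilipczuk, and Toru\'nczyk~\cite{DGKPT}, with the aim of proving them with as few tools as possible.

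Sparsity is understood in the sense of Ne\v set\v ril and Ossona de Mendez~\cite{sparsity}. A \emph{depth-$r$ minor} is a minor whose branch sets have radius at most $r$. A class is \emph{nowhere dense} if, for each $r$, its depth-$r$ minors have bounded clique number, and it has \emph{bounded expansion} if, for each $r$, they have bounded average degree. Classes obtained from these by a first-order transduction are called \emph{structurally nowhere dense} and of \emph{structurally bounded expansion}, respectively.

The decompositions of~\cite{DGKPT} are rooted trees whose leaves are the vertices of the graph. A \emph{quasi-bush} additionally has labeled pointers from leaves to internal nodes, and a \emph{bush} has labeled info arcs between nodes of equal depth. In both, the adjacency of two vertices is read from the lowest link that applies to them. The central result is the following.

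\begin{theorem}[\cite{DGKPT}]\label{thm:quasi}
The graphs of any structurally nowhere dense class are represented by an almost nowhere dense class of quasi-bushes of bounded depth, with one leaf label and two pointer labels.
\end{theorem}

Here, \emph{almost nowhere dense} means that each weak coloring number of an $n$-vertex member is $\Oh_\eps(n^\eps)$, for all $\eps>0$. Theorem~\ref{thm:quasi} is accompanied by a characterization in the bounded expansion case, and by an application that answered a question from~\cite{SBE,BMPS}.

\begin{theorem}[\cite{DGKPT}]\label{thm:be}
A class has structurally bounded expansion if and only if its graphs are represented by a class of bushes of bounded expansion and bounded depth, with boundedly many labels. One leaf label and two arc labels are enough.
\end{theorem}

\begin{theorem}[\cite{DGKPT}]\label{thm:covers}
Let $\DD$ be structurally nowhere dense, $p\ge1$, and $\eps>0$. Every $H\in\DD$ has a family $\Ff(H)$ of $\Oh_{\DD,p,\eps}(|H|^\eps)$ vertex sets such that every set of at most $p$ vertices is contained in one of them, and the class $\{H[X]\colon H\in\DD,\ X\in\Ff(H)\}$ has bounded shrubdepth.
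\end{theorem}

The original proof of Theorem~\ref{thm:quasi} combines weak coloring numbers, the Splitter game, and locality. Making these work together takes three further steps. A particular strategy of Splitter is rebuilt, with canonical choices of paths, so that it follows a vertex ordering. This ordering has to serve all radii at once, which calls for the universal orderings of van den Heuvel and Kierstead~\cite{HK}. Finally, the sparse graph may be far larger than the graph defined in it, so it is shrunk using a closure theorem for monadically NIP classes, proved by counting types and by induction on quantifier rank. Theorem~\ref{thm:be} is obtained from a separate construction.

Two later proofs work in the wider setting of monadically stable classes, and draw on the theory of these classes. Braunfeld, Ne\v set\v ril, Ossona de Mendez, and Siebertz~\cite{horizons} build quasi-bushes from the Flipper game and from sparse neighborhood covers of monadically stable classes. Dreier, Gajarsk\'y, and Pilipczuk~\cite{reversal} build a closely related decomposition without the Flipper game. They use Haussler's packing lemma, an analysis of near-twins, and bounds on neighborhood complexity in all transductions of the given class.

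\paragraph*{Our contribution.}
We prove Theorems~\ref{thm:quasi}, \ref{thm:be}, and~\ref{thm:covers} from the three basic tools alone. All three theorems are read off from one object, a \emph{cluster tree}, whose nodes carry nested vertex sets of the sparse graph. The three additional steps described above are avoided as follows.
\begin{itemize}
\item The game is played on clusters. It need not be coordinated with the ordering, so any winning strategy of Splitter will do.
\item The decomposition is a subgraph of the intersection graph of the clusters. Its sparsity is checked after it has been built, with a separate ordering for each radius.
\item The formula is always evaluated in the original graph. The smaller graph thus only has to preserve separation by small sets, and for this it is enough to keep a bounded number of short paths for each pair of vertices (Lemma~\ref{lem:paths}).
\end{itemize}
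A brief exchange argument turns cluster trees into bushes. It does not use bounded expansion, so it gives the following statement as well.

\begin{theorem}\label{thm:nd}
The graphs of any structurally nowhere dense class are represented by an almost nowhere dense class of bushes of bounded depth, with one leaf label and two arc labels.
\end{theorem}

In~\cite{DGKPT}, only quasi-bushes were obtained for these classes, and we are not aware of an earlier proof of Theorem~\ref{thm:nd}. (It is remarked in~\cite{reversal}, in the bounded expansion setting, that the algorithm there could be adapted to produce bushes.)

Several of our ingredients are borrowed. Using the moves of Splitter as separators is the idea of~\cite{DGKPT}. The clusters are a variant of the neighborhood covers of Grohe, Kreutzer, and Siebertz~\cite{GKS}, and recursions that alternate covers with a game appear in~\cite{GKS,horizons}. Clusters in a graph with an added universal vertex are used in~\cite{transducibility} to describe sparse transductions. We credit the auxiliary lemmas where they are stated, and prove all of them. Apart from basic properties of first-order types, we use without proof only Gaifman's theorem and the classical facts on weak coloring numbers in Theorems~\ref{thm:wcol} and~\ref{thm:td}.

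Like the proof in~\cite{DGKPT}, ours starts from the sparse graph. Hence it does not recover the extensions to monadically stable classes~\cite{horizons,reversal}. We also do not treat the supplementary result of~\cite{DGKPT} that bushes can be transduced from the graphs they represent.

\section{Preliminaries}\label{sec:prelims}

\paragraph{Graphs}
Graphs are finite, nonempty, and simple. They may carry vertex colors, from a finite palette fixed for each class; decompositions encode only the edges. We write $|G|$ for the number of vertices, and put $E_G(u,v)=1$ if $uv$ is an edge and $E_G(u,v)=0$ otherwise. The \emph{diameter} of a vertex set is the diameter of the subgraph it induces. A set $S$ \emph{$r$-separates} $u$ and $v$ if it meets every $u$--$v$ path of length at most $r$, possibly in an endpoint. In a rooted tree, the root has depth $0$ and every node is its own ancestor.

\paragraph{Weak Coloring Numbers}
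Given a linear order on $V(G)$, let $\wreach_s[v]$ be the set of vertices $u$ such that $u$ is the minimum of some $v$--$u$ path of length at most $s$. The number $\wcol_s(G)$ is the least value of $\max_v|\wreach_s[v]|$ over all orders. It does not increase when passing to subgraphs.

\begin{theorem}[\cite{Zhu,ND}]\label{thm:wcol}
A class $\CC$ has bounded expansion if and only if each $\wcol_s$ is bounded on $\CC$. It is nowhere dense if and only if $\wcol_s(F)\le\Oh_{s,\eps}(|F|^\eps)$ for all $s\in\N$, $\eps>0$, and subgraphs $F$ of graphs in $\CC$.
\end{theorem}

A class is \emph{almost nowhere dense} if the last bound holds for its members, though not necessarily for their subgraphs.

An indexed family of sets $(C_i)_{i\in I}$ has \emph{congestion} at most $\kappa$ if each element belongs to $C_i$ for at most $\kappa$ indices $i$. Its \emph{intersection graph} has vertex set $I$ and joins distinct $i,j$ when $C_i\cap C_j\ne\emptyset$. The next lemma is a form of a bound of Hickingbotham and Wood~\cite{HW} for shallow minors.

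\begin{lemma}\label{lem:intersection}
Let $J$ be the intersection graph of a family $(C_i)_{i\in I}$ of nonempty vertex sets of a graph $F$. If the sets have diameter at most $\rho$ and the congestion is at most $\kappa$, then $\wcol_s(J)\le\kappa\cdot\wcol_{(s+1)\rho}(F)$ for every $s$.
\end{lemma}
\begin{proof}
Order $V(F)$ optimally for radius $(s+1)\rho$, and order $I$ by $\min C_i$, breaking ties arbitrarily. Consider a path in $J$ witnessing $j\in\wreach_s[i]$. The union of the sets along it has diameter at most $(s+1)\rho$, and its minimum is $\min C_j$. Hence $\min C_j\in\wreach_{(s+1)\rho}[\min C_i]$. Each vertex equals $\min C_j$ for at most $\kappa$ indices $j$.
\end{proof}

\paragraph{Transductions}
A \emph{transduction} takes a fixed number of copies of a graph, with a relation linking the copies of each vertex. It then adds a fixed number of arbitrary colors, and defines the vertices and edges of the output by fixed first-order formulas.

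If $\DD$ is structurally nowhere dense, then there are a nowhere dense class $\CC$ of colored graphs, each having a universal vertex, and a formula $\phi(x,y)$ such that every $H\in\DD$ has some $G\in\CC$ with $V(H)\subseteq V(G)$ and
\begin{equation}\label{eq:normal}
uv\in E(H)\iff G\models\phi(u,v)\qquad\text{for all distinct }u,v\in V(H).
\end{equation}
If $\DD$ has structurally bounded expansion, we may take $\CC$ of bounded expansion. To see this, represent the extra copies of each vertex by suitably colored pendant neighbors, include the added colors in $G$, and add a universal vertex with a private color, which $\phi$ ignores. Placing the universal vertex first and the pendant vertices last increases weak coloring numbers by at most $2$, so Theorem~\ref{thm:wcol} applies.

\paragraph{Locality}
Gaifman's theorem~\cite{Gaifman} states that a formula $\psi(x,y)$ of quantifier rank $q$ is equivalent to a Boolean combination of sentences and of \emph{local} formulas, which are evaluated in the subgraph induced by the vertices within distance $7^q$ of $\{x,y\}$. It has the following well-known consequence; compare~\cite[Lemma~15]{types}.

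\begin{lemma}\label{lem:local}
For every formula $\phi(x,y)$ there is $r\ge2$ such that for every $d$ there is $\ell$ with the following property. For each graph $G$ and set $S$ of at most $d$ vertices, there is a coloring $c_S\colon V(G)\to\{1,\dots,\ell\}$ such that, among pairs of distinct vertices $u,v$ that are $r$-separated by $S$, the truth of $\phi(u,v)$ depends only on $(c_S(u),c_S(v))$.
\end{lemma}
\begin{proof}
Let $q$ be the quantifier rank of $\phi$ and $r=2\cdot7^q+1$. Obtain $G'$ from $G$ by marking each vertex of $S$ and its neighborhood with two new colors, and then deleting all edges incident with $S$. The edges of $G$ have a quantifier-free definition in $G'$. So $\phi$ translates into a formula $\phi'$ of rank $q$ that depends only on $\phi$ and $d$. Apply Gaifman's theorem to $\phi'$, and let $q'$ bound the ranks of the local formulas. Let $c_S(u)$ be the rank-$q'$ type of $u$ in its ball of radius $7^q$ in $G'$. The number of such types is bounded.

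If $S$ $r$-separates distinct vertices $u,v$, then their balls in $G'$ are disjoint and have no edge between them. The type of a disjoint union is determined by the types of its parts, so $c_S(u)$ and $c_S(v)$ determine the values of the local formulas. The values of the sentences do not depend on $u,v$.
\end{proof}

\paragraph{The Splitter Game}
We use the following version of the game from~\cite{GKS}. In round $i$ of the \emph{$\rho$-game} on $G$, Connector plays a nonempty set $C_i\subseteq V(G)$ of diameter at most $\rho$, and Splitter replies with a vertex $w_i\in V(G)$. Connector must obey $C_{i+1}\subseteq C_i\setminus\{w_i\}$.

\begin{theorem}[\cite{GKS}]\label{thm:game}
For every nowhere dense class $\CC$ and $\rho\ge1$ there is $d$ such that, on every $G\in\CC$, Splitter has a strategy in the $\rho$-game that prevents Connector from making $d$ moves.
\end{theorem}

In~\cite{GKS}, Connector plays entire balls, which only helps her. For completeness, Appendix~\ref{app:game} proves our version directly from the definition of nowhere denseness.

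\section{Quasi-bushes}\label{sec:quasi}

In this section, we construct cluster trees and prove Theorem~\ref{thm:quasi}. We begin with the definition from~\cite{DGKPT}, specialized to one leaf label. In this case the label of a pointer is a single bit.

\begin{definition}
A \emph{quasi-bush} is a rooted tree with a set of \emph{pointers} from leaves to internal nodes, each labeled $0$ or $1$, in which every leaf points to the root. It \emph{represents} a graph $H$ if its leaves are the vertices of $H$ and, for all distinct leaves $u,v$, the value $E_H(u,v)$ is the label of the pointer $(v,t)$, where $t$ is the lowest ancestor of $u$ to which $v$ points.
\end{definition}

Sparsity of a quasi-bush refers to its \emph{Gaifman graph}, formed by the tree edges and the pointers. We obtain quasi-bushes from the following structure.

\begin{definition}
Let $H$ and $F$ be graphs with $V(H)\subseteq V(F)$. A \emph{cluster tree} for $H$ over $F$ is a rooted tree whose leaves are the vertices of $H$ and have equal depth. Each node $t$ has a \emph{cluster} $C_t\subseteq V(F)$ and each internal node $t$ has a function $f_t\colon V(H)\to\{0,1\}$, subject to the following conditions.
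\begin{enumerate}[label=\textup{(C\arabic*)}]
\item\label{c1} The cluster of the root is $V(F)$, the cluster of a leaf $v$ is $\{v\}$, and $C_x\subseteq C_t$ whenever $x$ is a child of $t$.
\item\label{c2} If $x$ is a child of $t$ and an ancestor of a leaf $u$, then $E_H(u,v)=f_t(v)$ for all $v\in V(H)\setminus C_x$.
\end{enumerate}
\end{definition}

From now on, fix a structurally nowhere dense class $\DD$, together with $\CC$ and $\phi$ as in~\eqref{eq:normal}. Constants may depend on these. Call a number associated with $H\in\DD$ \emph{small} if it is $\Oh_\eps(|H|^\eps)$ for every $\eps>0$ and, in case $\CC$ has bounded expansion, is bounded by a constant. A fixed polynomial in small numbers is small.

\begin{theorem}\label{thm:cluster}
There are $d,\rho\ge1$ such that every $H\in\DD$ has a cluster tree of depth $d$ over some graph $F$, where the clusters have diameter at most $\rho$, their congestion is small, and $\wcol_s(F)$ is small for every fixed $s$.
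\end{theorem}

We write $J$ for the intersection graph of the clusters of this tree. By Lemma~\ref{lem:intersection}, $\wcol_s(J)$ is small for every fixed $s$.

\begin{proof}[Proof of Theorem~\ref{thm:quasi} using Theorem~\ref{thm:cluster}]
For every leaf $v$ and internal node $t$ with $v\in C_t$, add a pointer $(v,t)$ labeled $f_t(v)$. In particular, every leaf points to the root. Let $u,v$ be distinct leaves, let $t$ be the lowest ancestor of $u$ to which $v$ points, and let $x$ be the child of $t$ towards $u$. Then $v\notin C_x$: if $x$ is internal this holds by the choice of $t$, and otherwise $C_x=\{u\}$. By~\ref{c2}, the pointer $(v,t)$ has label $E_H(u,v)$.

By~\ref{c1}, the Gaifman graph of this quasi-bush is a subgraph of $J$, so its weak coloring numbers are small. As it has at least $|H|$ nodes, the resulting class is almost nowhere dense.
\end{proof}

\subsection{Preparation}

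To prove Theorem~\ref{thm:cluster}, we first choose $F$. We cannot take the graph $G$ from~\eqref{eq:normal}, whose size is unrelated to $|H|$. Instead, we use the standard branching argument for representative families, which goes back to Monien~\cite{Monien}.

\begin{lemma}\label{lem:paths}
Let $u,v$ be distinct vertices of a graph $G$, and let $r\ge1$ and $d\ge0$. There is a family $\PP$ of at most $r^d$ paths from $u$ to $v$, each of length at most $r$, such that every set $S$ of at most $d$ vertices that meets all paths in $\PP$ $r$-separates $u$ and $v$ in $G$.
\end{lemma}
\begin{proof}
If there is no $u$--$v$ path of length at most $r$, take $\PP=\emptyset$. Otherwise, fix such a path $P$. For $d=0$, take $\PP=\{P\}$. For $d>0$, take $P$ together with the families obtained inductively for $G-z$ and $d-1$, where $z$ ranges over the inner vertices of $P$. This gives at most $1+(r-1)r^{d-1}\le r^d$ paths. Suppose $S$ meets all of them. If it contains $u$ or $v$, we are done. Otherwise it contains an inner vertex $z$ of $P$, and $S\setminus\{z\}$ $r$-separates $u$ and $v$ in $G-z$ by induction.
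\end{proof}

Take $r$ from Lemma~\ref{lem:local}, then $d$ from Theorem~\ref{thm:game} for $\rho\coloneqq4r$, and then $\ell$ from Lemma~\ref{lem:local}. Fix $H\in\DD$ and $G\in\CC$ satisfying~\eqref{eq:normal}. Let $F$ be the subgraph of $G$ induced by $V(H)$, a universal vertex, and the paths given by Lemma~\ref{lem:paths} for all pairs of vertices of $H$. Then:
\begin{itemize}
\item[$(\ast)$] If a set of at most $d$ vertices of $G$ $r$-separates two distinct vertices of $H$ in $F$, then it also $r$-separates them in $G$.
\end{itemize}
Moreover, $|F|\le r^{d+1}|H|^2$. By Theorem~\ref{thm:wcol}, $\wcol_s(F)$ is therefore small for every fixed $s$.

\subsection{Construction of cluster trees}

Fix an order on $V(F)$ attaining $k\coloneqq\wcol_{2r}(F)$, a strategy of Splitter on $G$ given by Theorem~\ref{thm:game}, and the colorings $c_S$ of $G$ given by Lemma~\ref{lem:local}.

\paragraph{Tree.}
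We build the tree from the top. Each node $t$ receives a nonempty set $A_t\subseteq V(H)$, which will be its set of leaves, a cluster $C_t$, and a set $S_t\subseteq V(G)$ whose size is at most the depth of $t$. At the root, these are $V(H)$, $V(F)$, and $\emptyset$. For $u\in A_t$, let $N_t(u)$ be the ball of radius $r$ around $u$ in $F-S_t$, with the convention that $N_t(u)=\{u\}$ if $u\in S_t$.

Let $t$ have depth less than $d$. Partition $A_t$ according to the value of $\min N_t(u)$. For each part $P$, with common value $m$, do the following.
\begin{enumerate}
\item Put $C\coloneqq\bigcup_{u\in P}N_t(u)$.
\item If $m\in S_t$, then $P=C=\{m\}$, and we put $S\coloneqq S_t$. Otherwise, continue the play along the branch leading to $t$: Connector plays $C$, and $S$ is $S_t$ together with the reply of Splitter.
\item For each nonempty color class $X$ of $c_S$ on $P$, create a child $x$ of $t$ with $(A_x,C_x,S_x)\coloneqq(X,C,S)$. We call $m$ the \emph{center} of $x$.
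\end{enumerate}

We check that the move of Connector is legal. Every $w\in C$ lies in some ball $N_t(u)$ whose minimum is $m$, and is joined to $m$ by a path of length at most $2r$ inside that ball. Hence $C$ has diameter at most $4r$, and
\begin{equation}\label{eq:center}
m\in\wreach_{2r}[w]\qquad\text{for all }w\in C.
\end{equation}
Along a branch, the sets $A_t$ shrink and the sets $S_t$ grow, so the balls shrink and $C\subseteq C_t$. If $m\notin S_t$, then $P$ avoids $S_t$, and hence so does $C$. Finally, once the case $m\in S_t$ occurs, it repeats all the way down the branch. So whenever Connector moves, the clusters of all non-root ancestors of $t$ have been played before.

Connector cannot make $d$ moves, so every node $x$ at depth $d$ has $A_x=C_x=\{m\}$, where $m$ is its center. The sets $A_x$ at each depth partition $V(H)$. We may thus identify the leaves with the vertices of $H$, and~\ref{c1} holds.

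\paragraph{Adjacency.}
Since $F$ has a universal vertex and $r\ge2$, all children of the root have cluster $V(F)$. So~\ref{c2} is vacuous at the root. For any other internal node $t$, the coloring $c_{S_t}$ is constant on $A_t$ by step~3. Let $x$ be a child of $t$, let $u\in A_x$, and let $v\in V(H)\setminus C_x$. Then $v\notin N_t(u)$, so $u\ne v$ and $S_t$ $r$-separates $u$ and $v$ in $F$. By~$(\ast)$, it does so in $G$. By Lemma~\ref{lem:local}, the value $E_H(u,v)$ depends only on $t$ and $v$, and we define $f_t(v)$ to be this value. The remaining values of $f_t$ are arbitrary. This proves~\ref{c2}.

\paragraph{Congestion.}
Fix $w\in V(F)$. A node has at most $\ell$ children with a given center. By~\eqref{eq:center}, it therefore has at most $k\ell$ children whose clusters contain $w$. As clusters are nested, $w$ lies in the clusters of at most $\sum_{i=0}^d(k\ell)^i$ nodes. This number is small, which completes the proof of Theorem~\ref{thm:cluster}.\qed

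\section{Bushes}\label{sec:bushes}

In this section, we obtain Theorems~\ref{thm:be} and~\ref{thm:nd} from the same cluster tree.

\begin{definition}[\cite{DGKPT}]
A \emph{bush} is a rooted tree with all leaves at equal depth, together with a symmetric and reflexive set of \emph{info arcs} between nodes of equal depth. Each leaf $v$ has a label $\lambda(v)$ from a finite set $\Lambda$, and each arc is labeled by a subset of $\Lambda\times\Lambda$. The bush \emph{represents} $H$ if its leaves are the vertices of $H$, and distinct leaves $u,v$ are adjacent exactly when $(\lambda(u),\lambda(v))$ belongs to the label of the lowest arc from an ancestor of $u$ to an ancestor of $v$.
\end{definition}

Sparsity again refers to the Gaifman graph, formed by the tree edges and the arcs other than loops. When $|\Lambda|=1$, we regard arc labels as bits.

\subsection{Construction of bushes}

In a cluster tree, the bit $f_t(v)$ depends on the leaf $v$, whereas an arc $(t,t')$ must serve all leaves of $t'$ at once. We arrange this by exchanging $v$ for a fixed leaf of $t'$. To make the exchange valid, we enlarge the clusters.

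\begin{proof}[Proof of Theorem~\ref{thm:nd} and of the forward implication of Theorem~\ref{thm:be}]
Take the cluster tree from Theorem~\ref{thm:cluster}, with congestion $\kappa$ and intersection graph $J$. Fix an order on its nodes attaining $\wcol_1(J)$. For each internal node $t$, let $t^*$ be its largest child in this order, and fix a leaf $a_t$ with ancestor $t^*$. For each node $x$, put
\[
\widehat C_x\coloneqq C_x\cup\bigcup\{C_t\colon t\text{ is internal},\ x\le t^*,\ C_x\cap C_{t^*}\ne\emptyset\}.
\]
The info arcs are the pairs $(x,y)$ of equal depth with $\widehat C_x\cap\widehat C_y\ne\emptyset$. An arc $(u,v)$ between leaves gets the label $E_H(u,v)$. If $(t,t')$ is an arc between internal nodes and $t^*\le(t')^*$, then both $(t,t')$ and $(t',t)$ get the label $f_t(a_{t'})$.

Every cluster added to $C_x$ meets $C_x$, so $\widehat C_x$ has diameter at most $3\rho$. A cluster $C_t$ is added only for nodes $x\in\wreach_1[t^*]$, so the enlarged clusters have congestion at most $\kappa(1+\wcol_1(J))$, which is small. The Gaifman graph of the bush is a subgraph of their intersection graph. By Lemma~\ref{lem:intersection}, its weak coloring numbers are small. Hence the class of bushes is almost nowhere dense, and it has bounded expansion if $\CC$ does.

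It remains to show that the bush represents $H$. Let $u,v$ be distinct leaves and let $(t,t')$ be the lowest arc above them. We may assume that $t,t'$ are internal and, by symmetry, that $t^*\le(t')^*$. Let $x$ be the child of $t$ towards $u$, and $y$ the child of $t'$ towards $v$. Since $(x,y)$ is not an arc, $C_x$ is disjoint from $C_y$. It is also disjoint from $C_{(t')^*}$, for otherwise $x\le t^*\le(t')^*$ would give $\widehat C_x\supseteq C_{t'}\supseteq C_y$. Thus $u\notin C_y$, $u\notin C_{(t')^*}$, and $a_{t'}\notin C_x$. Applying~\ref{c2} three times yields
\[
E_H(u,v)=f_{t'}(u)=E_H(u,a_{t'})=f_t(a_{t'}),
\]
which is the label of $(t,t')$.
\end{proof}

\subsection{Decoding bushes by transductions}

\begin{proof}[Proof of the backward implication of Theorem~\ref{thm:be}]
We encode a bush $B$ as a colored graph $G_B$. Color each tree node by its depth, by the label of its loop, and by its leaf label if it has one. Replace each pair of opposite arcs between distinct nodes $x,y$ by a path $x,z_{xy},z_{yx},y$, where the new vertex $z_{xy}$ is colored by the label of $(x,y)$, and likewise for $z_{yx}$. Placing the new vertices last shows that $\wcol_s(G_B)\le2\,\wcol_s(B)+2$. So the graphs $G_B$ form a class of bounded expansion. Since the depth and the number of labels are bounded, fixed formulas can select the leaves, find the lowest arc above two of them, and read the labels.
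\end{proof}

\section{Low shrubdepth covers}\label{sec:covers}

Finally, we prove Theorem~\ref{thm:covers}. A \emph{connection model} of a graph is a labeled rooted tree whose leaves are the vertices, such that the adjacency of two leaves is determined by their labels and the label of their lowest common ancestor. A class has \emph{bounded shrubdepth} if it has connection models of bounded depth with boundedly many labels~\cite{shrubdepth}. A graph has \emph{treedepth} at most $q$ if there is a rooted forest on its vertices, with at most $q$ vertices on each branch, in which adjacent vertices are comparable in the ancestor order.

\begin{theorem}[\cite{Zhu}; see also \cite{sparsity}]\label{thm:td}
For every $q\ge1$, every graph $J$ can be colored with $\wcol_{2^q}(J)$ colors so that any set of at most $q$ color classes induces a graph of treedepth at most $q$.
\end{theorem}

We choose the cover as in~\cite{DGKPT}, and describe its connection models directly.

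\begin{proof}[Proof of Theorem~\ref{thm:covers}]
Let $T$ be the cluster tree for $H$, equipped with the pointers from the proof of Theorem~\ref{thm:quasi}. Color its intersection graph $J$ using Theorem~\ref{thm:td} with $q\coloneqq p(d+1)$. For a set $I$ of at most $q$ colors, let $X_I$ consist of the leaves all of whose $T$-ancestors have colors in $I$. Let $\Ff(H)$ be the family of nonempty sets $X_I$. Its size is at most $\wcol_{2^q}(J)^q$, which is small. Any $p$ leaves have at most $q$ ancestors in total, so they lie in a common member.

Fix $X_I\in\Ff(H)$. The $T$-ancestors of its elements induce a subgraph of $J$ of treedepth at most $q$; let $Y$ be a forest witnessing this. For $u\in X_I$, the $T$-ancestors of $u$ form a clique in $J$. So they all lie on the path $P_u$ that descends from a root of $Y$ to the lowest of them in $Y$. Let the label of $u$ record, for each position on $P_u$, the depth in $T$ of the node there and whether it is a $T$-ancestor of $u$. Let it also record all pointers between positions of $P_u$, with their bits. There are boundedly many such labels.

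Let $u,v\in X_I$ be distinct, and let $(v,t)$ be a pointer to a $T$-ancestor of $u$. Its ends are comparable in $Y$. So the upper one lies on $P_u\cap P_v$, and the pointer is recorded in the label of $u$ or of $v$. Consequently, these two labels and the number $|P_u\cap P_v|$ determine the depths and bits of all such pointers, and hence $E_H(u,v)$.

Now put a new root above $Y$, attach a new leaf representing $u$ to the end of each $P_u$, and label the internal nodes by their depth. The lowest common ancestor of the leaves $u,v$ has depth $|P_u\cap P_v|$. We have obtained a connection model of $H[X_I]$ of depth at most $q+1$.
\end{proof}

\appendix

\section{Proofs from Section~\ref{sec:prelims}}\label{app:game}

We prove Theorem~\ref{thm:game}. The strategy is that of~\cite{GKS}. In place of their appeal to uniform quasi-wideness, we extract a shallow clique minor from a long play.

\begin{proof}[Proof of Theorem~\ref{thm:game}]
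Choose $h$ so that no graph in $\CC$ has $K_h$ as a depth-$\rho$ minor. Splitter plays in phases. Let $X_j$ be the set that Connector has just played when phase $j$ begins. Splitter fixes $v_j\in X_j$ and a breadth-first search tree $T_j$ of $G[X_j]$ rooted at $v_j$. For $i\le j$, let $P_{ij}$ be the path in $T_i$ from $v_j$ to the root. Phase $j$ consists of playing the vertices of $P_{1j},\dots,P_{jj}$ one by one, which takes at most $j(\rho+1)$ rounds. In particular, the vertices $v_j$ are distinct. It suffices to bound the number of phases.

\begin{claim}
Let $b\ge1$, and let $I$ be a set of phases that is sufficiently large in terms of $b$ and $\rho$. Then there are a set $I'\subseteq I$ of size $b$ and a vertex $z\in X_{\min I}\setminus X_{\min I'}$ that is joined to the vertices $v_j$, $j\in I'$, by paths of length at most $\rho$ that pairwise meet only in $z$.
\end{claim}

Indeed, let $i=\min I$. The paths $P_{ij}$, $j\in I$, form a tree of depth at most $\rho$ with at least $|I|$ vertices. So some vertex $z$ has at least $b+1$ children in it. Choose a descendant $v_j$, $j\in I$, of each of $b+1$ children, and discard the earliest of the chosen phases. Splitter plays $z$ in the discarded phase, so the remaining phases form the required set $I'$.

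Suppose that the number of phases is sufficiently large in terms of $h$ and $\rho$. Apply the claim $h$ times, each time to the set obtained previously. This gives distinct vertices $z_1,\dots,z_h$ and a final set $I$ of $h^2+h^3\rho$ phases. For $j\in I$, let $U_j$ be the union of the $h$ paths from $v_j$ to $z_1,\dots,z_h$, each without its last vertex. Then $|U_j|\le h\rho$, the set $U_j$ contains a neighbor of every $z_k$, and every vertex lies in at most $h$ of the sets $U_j$.

Hence at most $h^2$ of these sets contain some $z_k$, and each set meets at most $h^2\rho$ of the sets, itself included. We can therefore greedily select $h$ pairwise disjoint sets that avoid $z_1,\dots,z_h$. Adding $z_k$ to the $k$th selected set gives $h$ disjoint, pairwise adjacent branch sets of radius at most $\rho$. This contradicts the choice of $h$.
\end{proof}

\end{document}
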